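\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\usepackage{natbib}
\usepackage{url}

\title{The existence of polyhedral invariants is undecidable with one guard or two affine maps, and decidable for one unguarded map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ve}[1]{\boldsymbol{#1}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Rej}{\mathrm{Rej}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}
\maketitle

\begin{abstract}
  Whether a safety property can be proved by a convex polyhedral inductive invariant is undecidable for a fixed loop made of one linear inequality and one linear assignment, and also for two fixed linear assignments with no guard. It is decidable, in every dimension, for one affine assignment with no guard. This settles the Monniaux problem for convex polyhedra and unguarded affine programs, left open by Fijalkow et al.
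\end{abstract}

\section{Introduction}
An analyzer based on abstract interpretation~\citep{CousotCousot77} proves a program safe by exhibiting an \emph{inductive invariant}: a set of states that contains the initial states and is closed under the transitions.
The invariant is \emph{suitable} if it contains no bad state.
It is taken from a fixed class of sets, the \emph{abstract domain}.
Deciding whether the domain contains a suitable inductive invariant for a given program is known as the \emph{Monniaux problem}~\citep{Fijalkow25}.
Where this problem is decidable, a complete analysis exists; elsewhere one has to make do with heuristics such as widening.

For some domains the answer is positive.
The strongest affine invariants~\citep{Karr76} and the strongest algebraic invariants~\citep{HOPW18} of unguarded affine programs can be computed.
Domains described by a bounded number of parameters, such as intervals or octagons, can be handled by quantifier elimination.
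Neither approach applies to convex polyhedra~\citep{CousotHalbwachs78}: there may be no strongest polyhedral invariant, and the number of facets is not bounded.
\citet{Monniaux22} observed that no decision procedure was known for this domain on any nontrivial class of programs.

On the negative side, \citet{Monniaux19} proved undecidability for convex polyhedra when a quadratic guard is allowed.
\citet{Monniaux26} then obtained it with linear guards and $6$ variables.
Both reductions use programs that execute a counter machine, so they need many transitions, and guards to select among them.
\citet{Fijalkow25} studied programs without guards, but with finite \emph{unions} of polyhedra as invariants.
With one initial and one bad point, they proved undecidability for two linear maps, and decidability for one linear map and closed invariants.
They left the case of convex invariants open.
A related question, also open, is whether one can decide if a single-path loop has a linear ranking function supported by a polyhedral invariant~\citep{BenAmram14,BGOW25}.

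In this paper, we determine how many transitions and guards it takes to make the problem undecidable for convex polyhedra.
\begin{itemize}
\item It is undecidable for \emph{one} linear map guarded by \emph{one} linear inequality (Theorem~\ref{th:one_guard}).
  The loop is fixed, it only shifts two arrays, and the input is its initial state.
  On all the instances that we build, it exits safely after the same number of iterations.
  The result holds for every domain of convex sets that contains the bounded polyhedra.
  It also answers the question on ranking functions (Corollary~\ref{cor:ranking}).
\item It is undecidable for \emph{two} fixed linear maps with \emph{no} guard, one initial point and one bad point (Theorem~\ref{th:two_maps}).
  This holds for every domain, convex or not, that contains the polyhedra.
\item It is decidable for \emph{one} affine map with \emph{no} guard, in every dimension, for initial and bad sets given by arbitrary Boolean combinations of linear inequalities (Theorem~\ref{th:decidable}).
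  Safety itself is not known to be decidable for these loops, since it includes the Skolem and Positivity problems~\citep{OuaknineWorrell14}.
\end{itemize}

All our programs have a single control location; the bad set may be read as the guard of a transition to an error location.
Variables range over $\bbQ$ unless we say otherwise.
A \emph{polyhedron} is the solution set of finitely many nonstrict linear inequalities with rational coefficients.
The facts on polyhedra that we use can be found in \citet{Schrijver98}.

\section{Reduction from counter machines to one guarded map}\label{sec:guarded}
We fix, for this section and the next, a deterministic $2$-counter machine with set of locations~$Q$.
It has two halting locations $q_{\mathrm{acc}}$ and $q_\rej$.
At any other location $q$, either it increments a counter and goes to $q'$, or it tests a counter: if the counter is positive it decrements it and goes to $q'$, and otherwise it goes to~$q''$.
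It clears both counters before entering~$q_\rej$.
Let $\Acc$ and $\Rej$ be the sets of $e \in \bbN$ such that the run from $(q_{\mathrm{start}},e,0)$ reaches $q_{\mathrm{acc}}$ and $q_\rej$ respectively.
We choose the machine so that it accepts $2^i$ if the $i$-th partial recursive function returns $0$ on input $i$, and rejects $2^i$ if that function returns~$1$~\citep{Minsky67}.
Then $\Acc$ and $\Rej$ are effectively inseparable~\citep{Rogers67}. In particular, \emph{no decidable set contains $\Acc$ and is disjoint from~$\Rej$}.

For $k \geq 1$, let $\mathcal{L}_k$ be the following loop over $4k$ variables:
\[
\begin{array}{l}
  \textbf{while } x_0 \geq 0 \textbf{ do} \\
  \qquad \textbf{assert } y_0 \geq 0 \\
  \qquad (x_0,\dots,x_{2k-1}) := (x_1,\dots,x_{2k-1},0) \\
  \qquad (y_0,\dots,y_{2k-1}) := (y_1,\dots,y_{2k-1},y_k)
\end{array}
\]
Its only transition is a linear map $S$ with guard $x_0 \geq 0$, and its bad states are those where $x_0 \geq 0$ and $y_0<0$.
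We regard $x_0$ and $y_0$ as linear forms on states.
Write the initial state as $\ve{s}_0=(g_0,\dots,g_{2k-1},h_0,\dots,h_{2k-1})$, and put $g_n=0$ and $h_n=h_{n-k}$ for $n \geq 2k$.
Then $x_0(S^n\ve{s}_0)=g_n$ and $y_0(S^n\ve{s}_0)=h_n$ for all~$n$.
A \emph{multiplier sequence} for $\ve{s}_0$ is a sequence of reals $p_n \geq 0$ such that
\begin{equation}\label{eq:multipliers}
  \sum_{i=0}^n p_i\, g_{n-i} \leq h_n \qquad \text{for all } n \in \bbN .
\end{equation}

In the reductions of \citet{Monniaux19,Monniaux26}, the program runs the machine and the invariant encloses the run.
Our loop cannot run anything, and the computation takes place in the \emph{proof} of its safety.
To prove the assertion one needs a linear inequality, to prove that this inequality is preserved one needs another, and so on.
The only freedom at each stage is the multiplier $p_n$ given to the guard, as in invariant generation by Farkas' lemma~\citep{CSS03}.
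We will choose $\ve{s}_0$ so that these multipliers have to spell out the run of the machine.

\begin{lemma}\label{lem:multipliers}
  Assume $g_0>0$.
  If $\mathcal{L}_k$, started from $\ve{s}_0$, has a suitable convex inductive invariant, then $\ve{s}_0$ has a multiplier sequence.
  If $\ve{s}_0$ has a rational multiplier sequence with finite support, then there is a suitable inductive invariant that is a polyhedral cone, and one that is a bounded polyhedron.
\end{lemma}

\begin{proof}
  To a sequence $(p_n)$ we associate the linear forms
  \[ c_0 = y_0 - p_0 x_0, \qquad c_{n+1} = c_n \circ S - p_{n+1} x_0 . \]
  Thus $c_n = y_0 \circ S^n - \sum_{i \leq n} p_i\, x_0 \circ S^{n-i}$, and \eqref{eq:multipliers} says that $c_n(\ve{s}_0) \geq 0$ for all~$n$.

  Let $I$ be a suitable convex inductive invariant.
  We claim that if a real linear form $c$ is nonnegative on $I \cap \{x_0 \geq 0\}$, then $c-px_0$ is nonnegative on $I$ for some $p \geq 0$.
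  Let $p$ be the infimum of $c(\ve{s})/x_0(\ve{s})$ over the $\ve{s} \in I$ with $x_0(\ve{s})>0$; the point $\ve{s}_0$ is one of these.
  Clearly $p \geq 0$, and $c \geq px_0$ on $I \cap \{x_0 \geq 0\}$.
  Now let $\ve{s},\ve{s}' \in I$ with $x_0(\ve{s}')<0<x_0(\ve{s})$.
  The point
  \[ \frac{x_0(\ve{s})\,\ve{s}' - x_0(\ve{s}')\,\ve{s}}{x_0(\ve{s})-x_0(\ve{s}')} \]
  lies in $I \cap \{x_0=0\}$, so $c(\ve{s}') \geq x_0(\ve{s}')\, c(\ve{s})/x_0(\ve{s})$.
  Letting $c(\ve{s})/x_0(\ve{s})$ tend to $p$ proves the claim.

  Since $I$ is suitable, the claim applies to $y_0$ and gives $p_0$ such that $c_0 \geq 0$ on~$I$.
  If $c_n \geq 0$ on $I$, then by inductiveness the claim applies to $c_n \circ S$, and gives $p_{n+1}$ such that $c_{n+1} \geq 0$ on~$I$.
  As $\ve{s}_0 \in I$, this defines a multiplier sequence.

  Conversely, let $(p_n)$ be a rational multiplier sequence with finite support.
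  Since $x_0 \circ S^{2k}=0$, we have $c_n = y_0 \circ S^n$ for large $n$, and this sequence of forms is eventually periodic.
  Hence $K=\{\ve{s} \mid \forall n\ c_n(\ve{s}) \geq 0\}$ is a polyhedral cone, and it contains~$\ve{s}_0$.
  On $K \cap \{x_0 \geq 0\}$ we have $y_0=c_0+p_0x_0 \geq 0$ and $c_n \circ S = c_{n+1}+p_{n+1}x_0 \geq 0$, so $K$ is suitable and inductive.
  So is its intersection with the convex hull of the finite set $\{S^n\ve{s}_0 \mid n \in \bbN\}$.
\end{proof}

We now turn the machine into an instance of~\eqref{eq:multipliers}, in three steps.
The first is a simulation by a piecewise linear recurrence, in the manner of \citet{SiegelmannSontag95}.
We write $\ve{z}[j]$ for a coordinate of $\ve{z}$, and $\ve{z}^+$ for the coordinatewise maximum of $\ve{z}$ and~$\ve{0}$.

\begin{lemma}\label{lem:recurrence}
  There are a matrix $W \in \bbQ^{m \times m}$, a coordinate $\rej$, and a rational vector $\ve{a}$ computable from $e$, such that the sequence
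  \begin{equation}\label{eq:recurrence}
    \ve{z}_0=\ve{a}, \qquad \ve{z}_{t+1}=(W\ve{z}_t)^+
  \end{equation}
  stays in $[0,1]^m$ and has the following properties.
  If $e \in \Acc$, then $\ve{z}_t[\rej]=0$ for all $t$, and $\ve{z}_t=\ve{0}$ for large~$t$.
  If $e \in \Rej$, then $\ve{z}_t[\rej]=1$ for some~$t$.
\end{lemma}

\begin{proof}
  The coordinates form three groups, each computed from the previous one in cyclic order.
  There are no constant terms, so at most one group is nonzero at any time.

  The first group consists of $u_q$ for $q \in Q$, and of $\chi_1,\chi_2$.
  It represents the configuration $(q,n_1,n_2)$ when $u_q=1$, the other $u$'s are $0$, and $\chi_i=2^{-n_i}$.
  The vector $\ve{a}$ represents the initial configuration and is zero on the other two groups.
  The coordinate $\rej$ is~$u_{q_\rej}$.

  The second group consists of the copies $u'_q:=u_q$ and $\chi'_i:=\chi_i$, and of $\zeta_i := (2\chi_i-\sum_q u_q)^+$.
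  Thus $\zeta_i$ is $1$ if $n_i=0$, and $0$ otherwise.

  Put $o=\sum_q u'_q$.
  For each edge $\tau$ of the machine, with source $q$, let $\delta_\tau$ be the linear form
  \begin{itemize}
  \item $o-u'_q$ if $\tau$ is an increment;
  \item $o-u'_q+\zeta_i$ if $\tau$ decrements counter $i$;
  \item $2o-u'_q-\zeta_i$ if $\tau$ is taken when counter $i$ is zero.
  \end{itemize}
  Its value is $0$ if the machine takes $\tau$, and at least $1$ otherwise.
  The third group consists of $v_\tau:=(o-\delta_\tau)^+$ and $\chi_{\tau,i}:=(\chi'_i-\delta_\tau)^+$.
  These are $1$ and $2^{-n_i}$ for the edge taken, and $0$ for all other edges.

  Finally, $u_q$ receives the sum of the $v_\tau$ over the edges entering $q$, and $\chi_i := \sum_\tau \kappa_{\tau,i}\chi_{\tau,i}$, where $\kappa_{\tau,i}$ is $1/2$, $2$ or $1$ according as $\tau$ increments, decrements or preserves counter~$i$.
  Three steps of~\eqref{eq:recurrence} thus perform one step of the machine.
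  At a halting location no edge is taken, and the whole vector becomes zero.
\end{proof}

The second step replaces~\eqref{eq:recurrence} by linear inequalities.
The convex relaxation $\ve{z}_{t+1} \geq (W\ve{z}_t)^+$ has many solutions, but the intended one minimizes a steeply discounted sum of the coordinates.
We impose this minimality by adding dual variables and asking for a zero duality gap.
The idea of solving a complementarity problem by a linear program is due, for finite systems, to \citet{Mangasarian76}.

\begin{lemma}\label{lem:staircase}
  There are constants $r$ and $\ell$ with the following property.
  From $e$ one can compute $E,F \in \bbQ^{r \times \ell}$ and $\ve{b}_0,\ve{b}_1 \in \bbQ^r$ such that the system
  \begin{equation}\label{eq:staircase}
    \ve{v}_t \geq \ve{0}, \qquad E\ve{v}_t+F\ve{v}_{t-1} \leq \ve{b}_t \qquad (t \in \bbN),
  \end{equation}
  where $\ve{v}_{-1}=\ve{0}$ and $\ve{b}_t=\ve{b}_1$ for $t \geq 1$, has no real solution if $e \in \Rej$, and has a rational solution with finite support and entries in $[0,1]$ if $e \in \Acc$.
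\end{lemma}

\begin{proof}
  Let $\alpha=1/(2m)$.
  Choose a rational $0<\varepsilon \leq 1/2$ such that all entries of $\varepsilon W^\top\ve{\lambda}$ lie in $[-\alpha/2,\alpha/2]$ whenever $\ve{\lambda} \in [0,1]^m$.
  The unknowns are $\ve{v}_t=(\ve{z}_t,\ve{\lambda}_t,\rho_t)$, of dimension $\ell=2m+1$.
  With the abbreviations
  \[ \ve{\sigma}_0=\ve{z}_0-\ve{a}, \qquad
     \ve{\sigma}_{t+1}=\ve{z}_{t+1}-W\ve{z}_t, \qquad
     \ve{\mu}_t=\alpha\ve{1}-\ve{\lambda}_t+\varepsilon W^\top\ve{\lambda}_{t+1}, \]
  the constraints are, for all $t \in \bbN$,
  \begin{gather}
    \ve{0} \leq \ve{v}_t \leq \ve{1}, \qquad \ve{\sigma}_t \geq \ve{0}, \qquad \ve{\mu}_t \geq \ve{0}, \qquad \ve{z}_t[\rej] \leq 0, \label{eq:feasible}\\
    \rho_t \geq \alpha\,\ve{1}\cdot\ve{z}_t+\varepsilon\rho_{t+1}, \qquad \rho_0 \leq \ve{a}\cdot\ve{\lambda}_0 . \label{eq:objective}
  \end{gather}
  After shifting indices, each of them is an inequality in $\ve{v}_t$ and $\ve{v}_{t-1}$ imposed for all $t$, for all $t \geq 1$, or for $t=0$ only.
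  At the times when a row is not imposed, we take as its right-hand side the sum of the absolute values of its coefficients, so that it follows from the bounds $\ve{0} \leq \ve{v}_t \leq \ve{1}$.
  The system then has the form~\eqref{eq:staircase}.

  For any bounded sequences $(\ve{z}_t)$ and $(\ve{\lambda}_t)$ we have
  \begin{equation}\label{eq:gap}
    \sum_{t \geq 0} \varepsilon^t (\ve{\lambda}_t\cdot\ve{\sigma}_t+\ve{\mu}_t\cdot\ve{z}_t)
    = \alpha \sum_{t \geq 0} \varepsilon^t\, \ve{1}\cdot\ve{z}_t - \ve{a}\cdot\ve{\lambda}_0 ,
  \end{equation}
  because the terms $\varepsilon^t\ve{\lambda}_t\cdot\ve{z}_t$ and $\varepsilon^{t+1}\ve{\lambda}_{t+1}\cdot W\ve{z}_t$ occur on the left once with each sign.

  Consider a real solution.
  By~\eqref{eq:objective}, $\alpha\sum_t\varepsilon^t\,\ve{1}\cdot\ve{z}_t \leq \rho_0 \leq \ve{a}\cdot\ve{\lambda}_0$, so the right-hand side of~\eqref{eq:gap} is at most~$0$.
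  By~\eqref{eq:feasible}, all the products $\ve{\lambda}_t[j]\ve{\sigma}_t[j]$ and $\ve{\mu}_t[j]\ve{z}_t[j]$ are nonnegative, so they all vanish.
  The choice of $\varepsilon$ gives $\ve{\lambda}_t[j]+\ve{\mu}_t[j] \geq \alpha/2$.
  Hence, for all $t$ and $j$, one of the nonnegative numbers $\ve{\sigma}_t[j]$ and $\ve{z}_t[j]$ is zero.
  This means that $\ve{z}_0=\ve{a}^+=\ve{a}$ and $\ve{z}_{t+1}=(W\ve{z}_t)^+$.
  Since $\ve{z}_t[\rej]=0$ for all $t$, Lemma~\ref{lem:recurrence} gives $e \notin \Rej$.

  Now let $e \in \Acc$, and let $(\ve{z}_t)$ be the sequence~\eqref{eq:recurrence}, which is zero from some time $T$ on.
  Put $\ve{\lambda}_t=\ve{0}$ for $t \geq T$ and, by descending induction on $t<T$,
  \[ \ve{\lambda}_t[j]=\begin{cases}
       0 & \text{if } \ve{z}_t[j]=0,\\
       \alpha+\varepsilon (W^\top\ve{\lambda}_{t+1})[j] & \text{if } \ve{z}_t[j]>0 .
     \end{cases} \]
  These numbers lie in $[0,3\alpha/2] \subseteq [0,1]$.
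  If $\ve{z}_t[j]=0$ then $\ve{\mu}_t[j] \geq \alpha/2$, and otherwise $\ve{\mu}_t[j]=\ve{\sigma}_t[j]=0$.
  So $\ve{\mu}_t \geq \ve{0}$, and the left-hand side of~\eqref{eq:gap} is zero.
  Put $\rho_t=\alpha\sum_{i \geq t}\varepsilon^{i-t}\,\ve{1}\cdot\ve{z}_i$, which is at most $2\alpha m=1$.
  Then \eqref{eq:feasible} holds, and both parts of~\eqref{eq:objective} hold with equality.
\end{proof}

The third step interleaves all the rows and all the unknowns of~\eqref{eq:staircase} into the single convolution~\eqref{eq:multipliers}.
The difficulty is that \eqref{eq:multipliers} also has unknowns at positions that we do not intend to use.
Two extra coefficients in $(g_n)$ will force these to be zero.

\begin{lemma}\label{lem:interleave}
  There is a constant $w$ such that, with $k=5w$, one can compute from $e$ a state $\ve{s}_0 \in \bbZ^{4k}$ with $g_0>0$ and the following properties.
  If $e \in \Acc$, it has a rational multiplier sequence with finite support.
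  If $e \in \Rej$, it has no multiplier sequence.
  In all cases, $\mathcal{L}_k$ started from $\ve{s}_0$ exits after exactly $3w$ iterations and never violates its assertion.
\end{lemma}

\begin{proof}
  Number the rows and columns in~\eqref{eq:staircase} from~$0$.
  Adding a redundant row if necessary, assume that row $0$ is $-\ve{v}_t[\ell-1] \leq 0$.
  Let $w=\ell(r+1)$ and $\beta_i=3w+\ell i+\ell-1$ for $0 \leq i<r$.
  The numbers $\beta_i-j$, for $0 \leq i<r$ and $0 \leq j<\ell$, are distinct and lie in $[3w,4w-\ell)$.
  Define
  \[ g_0=g_w=1, \qquad g_{\beta_i-j}=E_{ij}, \qquad g_{k+\beta_i-j}=F_{ij}, \]
  and $g_n=0$ for all other~$n$.
  Call an integer \emph{active} if its residue modulo $k$ lies in $[0,\ell)$, and let
  \[ D=[0,\ell) \cup [w,w+\ell) \cup [3w,4w) . \]
  If $n$ is active and $g_i \neq 0$, then the residue of $n+i$ lies in~$D$.
  Define $h_{kt+\beta_i}=\ve{b}_t[i]$; put $h_n=\sum_i|g_i|$ for all other $n$ whose residue lies in $D$, and $h_n=0$ when the residue is not in~$D$.
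  We have $g_n=0$ and $h_n=h_{n-k}$ for $n \geq 2k$, so these sequences come from a state~$\ve{s}_0$.
  Moreover $g_n \geq 0$ and $h_n \geq 0$ for $n<3w$, and $g_{3w}=-1$, which gives the statement on the execution.

  Suppose that $(p_n)$ vanishes at all inactive positions, and write $\ve{v}_t[j]=p_{kt+j}$.
  Then the left-hand side of~\eqref{eq:multipliers} at $n=kt+\beta_i$ is
  \begin{equation}\label{eq:row}
    \sum_{t' \leq t}\ \sum_{j<\ell} \ve{v}_{t'}[j]\, g_{k(t-t')+\beta_i-j} = (E\ve{v}_t+F\ve{v}_{t-1})[i] .
  \end{equation}
  It is zero when the residue of $n$ is not in $D$, and it is always at most $\sum_i|g_i|$ if all $p_n$ lie in $[0,1]$.
  So for $e \in \Acc$ the solution given by Lemma~\ref{lem:staircase} yields the required multiplier sequence.

  Conversely, let $(p_n)$ be a multiplier sequence, extended by $0$ to negative indices.
  Suppose that $p_s>0$ for some inactive $s$, and take $s$ minimal.
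  If the residue of $s$ is not in $D$, let $n=s$.
  Otherwise it lies in $[w,2w) \cup [3w,4w)$, and we let $n=s+w$.
  In both cases the residue of $n$ is not in~$D$.
  Hence $h_n=0$, and $n-i$ is inactive whenever $g_i \neq 0$.
  If in addition $i \geq 3w$, then $n-i<s$ and so $p_{n-i}=0$.
  Inequality~\eqref{eq:multipliers} at $n$ therefore reads $p_n+p_{n-w} \leq 0$, which contradicts $p_s>0$.
  Thus $(p_n)$ vanishes at all inactive positions.
  By~\eqref{eq:row} it yields a solution of~\eqref{eq:staircase}, so $e \notin \Rej$.

  Multiplying $\ve{s}_0$ by a common denominator affects none of these properties.
\end{proof}

\begin{theorem}\label{th:one_guard}
  There is a constant $k$ such that the following holds for every class $\calD$ of convex sets that contains the bounded polyhedra.
  It is undecidable, given an initial state in $\bbZ^{4k}$, whether the loop $\mathcal{L}_k$ over $\bbQ$ has a suitable inductive invariant in~$\calD$.
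  This remains true for initial states from which the loop exits safely after exactly $3k/5$ iterations.
\end{theorem}

\begin{proof}
  By Lemmas \ref{lem:multipliers} and~\ref{lem:interleave}, the set of $e$ for which such an invariant exists contains $\Acc$ and is disjoint from~$\Rej$.
\end{proof}

\begin{remark}
  Take as initial states all nonnegative multiples of $\ve{s}_0$, and as bad set the closed polyhedron $\{x_0 \geq 0,\ y_0 \leq -1\}$.
  Then the problem is undecidable both over $\bbQ$ and over $\bbZ$, for every class of convex sets that contains the polyhedra.
\end{remark}

\begin{proof}
  If $e \in \Acc$, the cone of Lemma~\ref{lem:multipliers} is a suitable inductive invariant.
  Conversely, let $I$ be a convex set that is a suitable inductive invariant over $\bbQ$, or whose integer points form one over~$\bbZ$.
  Let $J$ be the set of integer states $\ve{s}$ such that $n\ve{s} \in I$ for all $n \in \bbN$.
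  It contains $\ve{s}_0$, is closed under the transition, and has no state with $x_0 \geq 0$ and $y_0<0$.
  It is closed under addition, since $n(\ve{s}+\ve{s}')$ is the midpoint of $2n\ve{s}$ and $2n\ve{s}'$.
  The nonnegative rational multiples of its elements thus form a convex invariant to which Lemma~\ref{lem:multipliers} applies, so $e \notin \Rej$.
\end{proof}

A \emph{single-path linear-constraint loop} is a program whose transition relation is a polyhedron.
A \emph{linear ranking function} for a set of transitions is an affine function that is nonnegative at the source of each of them and decreases by at least $1$ along it.
An invariant \emph{supports} such a function if this holds for all transitions whose source is in the invariant.
The next result answers Open Problem~3 and the decidability question in Open Problem~4 of \citet{BGOW25}.
The first of these was known to be PSPACE-hard, by a simulation of Boolean programs with linear constraints~\citep{BenAmram14}.

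\begin{corollary}\label{cor:ranking}
  For single-path linear-constraint loops over $\bbQ$ with a polyhedral initial set, it is undecidable whether the reachable transitions have a linear ranking function.
  It is also undecidable whether some polyhedral inductive invariant supports a linear ranking function.
\end{corollary}

\begin{proof}
  Add a variable $u$ to those of $\mathcal{L}_k$.
  Take as initial states all $(\ve{0},u)$, and as transitions the pairs $(\ve{s},u) \to (\ve{s}',u')$ such that
  \[ x_0(\ve{s}) \geq 0, \qquad \ve{s}'-S\ve{s} \in \bbQ_{\geq 0}\,\ve{s}_0, \qquad u \geq y_0(\ve{s}), \qquad u' \leq u-1 . \]
  If $e \in \Acc$ and $K$ is the cone of Lemma~\ref{lem:multipliers}, then $K \times \bbQ$ is an inductive invariant that supports the ranking function~$u$.

  It remains to show that for $e \in \Rej$ the reachable transitions have no linear ranking function.
  Since $u$ can be kept large until the last step, the reachable set has the form $R \times \bbQ$.
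  Paths of the component $\ve{s}$ can be scaled, padded with initial steps $\ve{0} \to \ve{0}$, and added, so $R$ is a convex cone.
  It is an inductive invariant of $\mathcal{L}_k$ started from $\ve{s}_0$, hence it contains a bad state~$\ve{s}^*$.
  Suppose that $\alpha u+\varphi(\ve{s})+\beta$ is a ranking function, with $\varphi$ linear.
  The transition $(\ve{0},0) \to (\ve{0},-1)$ gives $\alpha \geq 1$.
  Scaling a reachable step $\ve{s} \to \ve{s}'$ by $n \in \bbN$, with $u$ large and $u'=u-1$, gives $\alpha+n(\varphi(\ve{s})-\varphi(\ve{s}')) \geq 1$.
  So $\varphi$ never increases, and $\varphi(\ve{s}^*) \leq 0$.
  The states $(n\ve{s}^*,n\,y_0(\ve{s}^*))$ are reachable and have successors, yet the ranking function tends to $-\infty$ along them.
\end{proof}

\section{Reduction from counter machines to two unguarded maps}
Without guards, a program cannot be prevented from taking a wrong step; it can only record that it has done so.
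We start from the encoding of Post's correspondence problem by $3 \times 3$ matrices used by \citet{Fijalkow25}, which goes back to \citet{Paterson70}.
There, a wrong step moves one coordinate away from zero, in either direction, and this is why their invariants are not convex.
We square the system, a classical device in undecidability proofs for weighted automata (see, e.g., \citealp{BlondelCanterini03}).
Squaring usually leads to invariants that are convex but curved.
Here all other coordinates contract, and a polyhedron suffices.

Write the configuration $(q,n_1,n_2)$ as the word $\#a^{n_1}qb^{n_2}\#$ over $\Sigma=Q \cup \{a,b,\#\}$.
A \emph{rule} $u \to v$ applies to a word of the form $uw$ and turns it into~$wv$.
Our rules are
\begin{itemize}
\item the \emph{copy} rules $a \to a$, $b \to b$ and $\# \to \#$;
\item $q \to aq'$ if $q$ increments counter $1$, and $q \to q'b$ if it increments counter~$2$;
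\item $aq \to q'$ and $\#q \to \#q''$ if $q$ tests counter~$1$;
\item $qb \to q'$ and $q\# \to q''\#$ if $q$ tests counter~$2$.
\end{itemize}
A \emph{derivation} is a sequence of rules that apply successively to $w_0=\#a^eq_{\mathrm{start}}\#$.
Every derived word is a cyclic rotation of a configuration of the run, and so has length at least~$3$.
Copy rules preserve this configuration, and the other rules advance it by one step.

If $e \in \Acc$, then no derived word contains $q_\rej$.
Moreover the length of derivations is bounded by some $L$, because the run is finite and no copy rule moves the location letter from the front.
If $e \in \Rej$, then the word $w_\fin=\#q_\rej\#$ can be derived.
Indeed, the location letter is not in first position initially, nor just after a rule other than a copy.
Copy rules can therefore bring it to the second or the first position, whichever is needed.

Let $\beta=|\Sigma|+2 \geq 6$.
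Identify the letters with the digits $1,\dots,\beta-2$, and let $[w] \in [0,1)$ be the number written $0.w$ in base~$\beta$.
We use one linear map of $\bbQ^3$ per rule, and one final map:
\begin{align*}
  M_{u \to v}(s,x,y) &= \bigl(s+[v]x-[u]y,\ \beta^{-|v|}x,\ \beta^{-|u|}y\bigr),\\
  M_\fin(s,x,y) &= \bigl(s-[w_\fin]y,\ 0,\ 0\bigr).
\end{align*}
The initial vector is $([w_0],\beta^{-|w_0|},1)$.
The maps of any rules $u_1 \to v_1,\dots,u_n \to v_n$, applied in this order, send it to
\[ \bigl([V]-[U],\ \beta^{-|V|},\ \beta^{-|U|}\bigr), \qquad U=u_1 \cdots u_n, \quad V=w_0v_1 \cdots v_n . \]
If these rules form a derivation that ends in the word $w$, then $V=Uw$.

\begin{lemma}\label{lem:errors}
  If $e \in \Rej$, then the zero vector is reachable.
  If $e \in \Acc$, then it is not, and there is a rational $\delta>0$ such that $|s| \geq \delta$ after every sequence of more than $L$ maps.
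\end{lemma}

\begin{proof}
  If $e \in \Rej$, follow a derivation of $w_\fin$ and then apply~$M_\fin$.

  Let $e \in \Acc$.
  After a derivation we have $x>0$, so it suffices to bound $|s|$ from below after a sequence of maps that is not a derivation.
  The vectors $(s,0,0)$ are fixed by all maps, so we may assume that $M_\fin$ occurs only in last position, if at all.
  We count it as a rule with left side $w_\fin$ and empty right side, so that $s=[V]-[U]$ still holds; this rule applies to no derived word.
  The longest prefix of the sequence that is a derivation has length at most $L$, and ends in some word~$w$.
  The next left side $u$ is not a prefix of $w$, although $|u| \leq 3 \leq |w|$.
  So there is a position $j \leq 2L+3$ where $U$ and $V$ carry different letters, and before which they agree.
  Hence
  \[ |s| \geq \beta^{-j}-(\beta-2)\sum_{i>j}\beta^{-i} = \frac{\beta^{-j}}{\beta-1} \geq \beta^{-2L-4} . \qedhere \]
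\end{proof}

Each of our maps $M$ has the form $(s,x,y) \mapsto (s+\alpha_1x+\alpha_2y,\theta_1x,\theta_2y)$, with $|\alpha_i| \leq 1$ and $0 \leq \theta_i \leq 1/6$.
It acts linearly on the monomials $\sigma=s^2$ and $\ve{\eta}=(sx,sy,x^2,xy,y^2)$.
This defines a linear map $\hat M$ on all of $\bbQ^6$:
\begin{align*}
  \sigma' &= \sigma+2\alpha_1\eta_1+2\alpha_2\eta_2+\alpha_1^2\eta_3+2\alpha_1\alpha_2\eta_4+\alpha_2^2\eta_5,\\
  \eta_1' &= \theta_1(\eta_1+\alpha_1\eta_3+\alpha_2\eta_4), \qquad \eta_2' = \theta_2(\eta_2+\alpha_1\eta_4+\alpha_2\eta_5),\\
  \eta_3' &= \theta_1^2\eta_3, \qquad \eta_4'=\theta_1\theta_2\eta_4, \qquad \eta_5'=\theta_2^2\eta_5 .
\end{align*}
Let $\ve{z}_0 \in \bbQ^6$ be the vector of monomials of the initial vector.
Let $\operatorname{tr}$ be the linear form $\sigma+\eta_3+\eta_5$, which stands for $s^2+x^2+y^2$.

\begin{lemma}\label{lem:cone}
  Assume $e \in \Acc$.
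  There are a finite set $\Phi \subseteq \bbQ^6$ and a polyhedral cone $C$ such that $\ve{z}_0 \in \Phi+C$, every $\hat M$ maps $\Phi$ into $\Phi+C$ and $C$ into $C$, and $\operatorname{tr}$ is positive on $\Phi$ and nonnegative on~$C$.
\end{lemma}

\begin{proof}
  In the maximum norm, the formulas above give $|\sigma'-\sigma| \leq 8\|\ve{\eta}\|$ and $\|\ve{\eta}'\| \leq \|\ve{\eta}\|/2$.
  So $\sigma-16\|\ve{\eta}\|$ never decreases, and the polyhedral cone $C=\{\sigma \geq 16\|\ve{\eta}\|\}$ is stable.
  The form $\operatorname{tr}$ is nonnegative on it.

  The point $\ve{o}=(\delta^2/2,\ve{0})$ is fixed by every~$\hat M$.
  After $n>L$ steps from $\ve{z}_0$, we have $\|\ve{\eta}\| \leq 2^{-n}$, and $\sigma \geq \delta^2$ by Lemma~\ref{lem:errors}.
  Thus only finitely many reachable points lie outside $\ve{o}+C$.
  Let $\Phi$ consist of these points and of~$\ve{o}$.
  All reachable points lie in $\Phi+C$, which gives the required inclusions.
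  Since the zero vector of $\bbQ^3$ is not reachable, $\operatorname{tr}$ is positive on~$\Phi$.
\end{proof}

\begin{theorem}\label{th:two_maps}
  There are a dimension $d$ and two matrices $A,B \in \bbZ^{d \times d}$ such that the following holds for every class $\calD$ of sets that contains the polyhedra.
  It is undecidable, given $\ve{x} \in \bbZ^d$, whether there is $I \in \calD$ such that
  \[ \ve{x} \in I, \qquad AI \subseteq I, \qquad BI \subseteq I, \qquad \ve{0} \notin I . \]
  This is so whether the variables range over $\bbZ$, $\bbQ$ or~$\bbR$.
\end{theorem}

\begin{proof}
  Let $\hat M_1,\dots,\hat M_n$ be the maps above, which do not depend on $e$, and let $N \geq 1$ be a common denominator of their entries.
  We pass to two matrices by the same block construction as \citet{Fijalkow25}.
  On $(\bbQ^6)^n$, let
  \begin{align*}
    A(\ve{z}_1,\dots,\ve{z}_n) &= (\ve{z}_n,\ve{z}_1,\dots,\ve{z}_{n-1}),\\
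    B(\ve{z}_1,\dots,\ve{z}_n) &= \Bigl(N\sum_i\hat M_i\ve{z}_i,\ve{0},\dots,\ve{0}\Bigr).
  \end{align*}
  Let $\ve{x}$ be $(\ve{z}_0,\ve{0},\dots,\ve{0})$ multiplied by a positive common denominator.
  On vectors supported by the first block, $BA^{i-1}$ acts as $N\hat M_i$.
  If $e \in \Rej$, then $\ve{0}$ is therefore reachable from $\ve{x}$, and no inductive invariant of any kind excludes it.

  Let $e \in \Acc$.
  For $\ve{\phi} \in \Phi$, write $\ve{\phi}^{(i)}$ for the vector equal to $\ve{\phi}$ in block $i$ and to zero elsewhere.
  Consider the polyhedron
  \[ I=\Bigl\{ \sum_{\ve{\phi},i}\lambda_{\ve{\phi},i}\,\ve{\phi}^{(i)} \Bigm| \lambda_{\ve{\phi},i} \geq 0,\ \sum_{\ve{\phi},i}\lambda_{\ve{\phi},i} \geq 1 \Bigr\}+C^n . \]
  It is stable under $A$ by symmetry.
  By Lemma~\ref{lem:cone} it contains $\ve{x}$, and it is stable under $B$, which multiplies the total weight $\sum\lambda_{\ve{\phi},i}$ by~$N$.
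  The sum of $\operatorname{tr}$ over all blocks is positive on $I$, so $\ve{0} \notin I$.
  All of this holds over $\bbR$, and hence for the rational and for the integer points of~$I$.
  We conclude by the inseparability of $\Acc$ and~$\Rej$.
\end{proof}

\section{Decision procedure for one unguarded map}
We now consider a single unguarded transition $\ve{x} \mapsto A_0\ve{x}+\ve{a}$ on~$\bbQ^d$.
The initial set and the bad set are finite unions of \emph{pieces}, each defined by finitely many strict or nonstrict rational linear inequalities.
An intersection of inductive invariants is an inductive invariant, so we may treat the bad pieces one at a time.
We therefore assume that the bad set is a single piece~$P$.
We also assume that there is an initial state, since otherwise the empty invariant is suitable.

Let $A$ be the linear map $(\ve{x},t) \mapsto (A_0\ve{x}+t\ve{a},t)$ of $\bbQ^{d+1}$.
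We identify a linear form $c$ on $\bbQ^{d+1}$, written as a row vector, with the affine function $\ve{x} \mapsto c(\ve{x},1)$.
The closure of each nonempty initial piece is a polyhedron, generated by finitely many points $\ve{p}$ and rays~$\ve{r}$.
Let $G$ be the finite set of all the corresponding vectors $(\ve{p},1)$ and $(\ve{r},0)$.

Call a rational form $c$ \emph{provable} if it is nonnegative on some polyhedral inductive invariant.
Write $P$ as a system of inequalities $f_i \geq 0$ or $f_i>0$ that includes the inequality $1>0$.
Let $N_P$ be the set of forms $-\sum_i\mu_if_i$, where all $\mu_i \geq 0$ and $\mu_i>0$ for at least one strict inequality.
By Motzkin's transposition theorem, a polyhedron is disjoint from $P$ if and only if some rational form in $N_P$ is nonnegative on it.
So \emph{a suitable polyhedral inductive invariant exists if and only if $N_P$ contains a provable form}.
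Call \emph{mixed cone} a subset of a finite-dimensional real vector space defined by finitely many homogeneous linear inequalities, strict or not.
By Fourier--Motzkin elimination, linear images of mixed cones are mixed cones.
In particular $N_P$ is a mixed cone, with a computable rational description.

Whether \emph{one given} form is provable is a classical question in another guise.
A sequence is \emph{$\bbQ_+$-rational} if it can be written $(\gamma H^n\ve{u})_n$, where the row $\gamma$, the matrix $H$ and the column $\ve{u}$ have nonnegative rational entries.
The next lemma is the cone criterion of positive realization theory~\citep{OMK84,BenvenutiFarina04}, and the $\bbQ_+$-rational sequences were characterized by Berstel and Soittola.
What we add is a way to search the infinitely many forms in~$N_P$.

\begin{lemma}\label{lem:realization}
  A rational form $c$ is provable if and only if $(cA^n\ve{b})_n$ is $\bbQ_+$-rational for every $\ve{b} \in G$.
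\end{lemma}

\begin{proof}
  Let $c$ be nonnegative on a polyhedral inductive invariant~$I$.
  Let $\Gamma$ be the matrix with columns $(\ve{p},1)$ and $(\ve{r},0)$, for points and rays that generate~$I$.
  The cone spanned by these columns contains $G$ and is stable under $A$, and $c\Gamma \geq 0$.
  Thus $A\Gamma=\Gamma H$ and $\ve{b}=\Gamma\ve{u}$ for some nonnegative rational $H$ and $\ve{u}$, and $cA^n\ve{b}=(c\Gamma)H^n\ve{u}$.

  Conversely, let $cA^n\ve{b}=\gamma H^n\ve{u}$ with nonnegative rational $\gamma$, $H$, $\ve{u}$.
  Let $U$ be the linear span of the pairs $(A^n\ve{b},H^n\ve{u})$.
  It is stable under $(A,H)$, and $c\ve{z}=\gamma\ve{y}$ for all $(\ve{z},\ve{y}) \in U$.
  So the polyhedral cone $K_{\ve{b}}=\{\ve{z} \mid \exists \ve{y} \geq \ve{0}\ (\ve{z},\ve{y}) \in U\}$ contains $\ve{b}$ and is stable under $A$, and $c$ is nonnegative on it.
  Then $\{\ve{x} \mid (\ve{x},1) \in \sum_{\ve{b} \in G}K_{\ve{b}}\}$ is a polyhedral inductive invariant on which $c$ is nonnegative.
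\end{proof}

For large $n$, a linear recurrent sequence has a unique expression $u_n=\sum_\rho P_\rho(n)\rho^n$, with distinct nonzero complex numbers $\rho$, its \emph{roots}, and nonzero polynomials~$P_\rho$.
A root is \emph{dominating} if its modulus is strictly larger than that of every other root.
We use two classical theorems.
\begin{itemize}
\item \emph{Berstel--Soittola} (\citealp{Soittola76}; \citealp[Chapter~8]{BerstelReutenauer11}).
  A linear recurrent sequence of nonnegative rationals is $\bbQ_+$-rational if and only if there is $M \geq 1$ such that each subsequence $(u_{Mn+r})_n$, $0 \leq r<M$, is eventually zero or has a dominating root.
\item \emph{Skolem--Mahler--Lech} \citep{Lech53}.
  If a real linear recurrent sequence is not eventually zero, and no quotient of two distinct roots is a root of unity, then the sequence has finitely many zeros.
\end{itemize}

Compute an integer $M \geq d+1$ that is a multiple of the order of every root of unity that is a quotient of two nonzero eigenvalues of~$A$.
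Put
\[ B=A^M, \qquad V=\{A^r\ve{b} \mid \ve{b} \in G,\ M \leq r<2M\} . \]
No quotient of two distinct nonzero eigenvalues of $B$ is a root of unity.
A vector $\ve{v} \in V$ has no component in the generalized kernel of $A$, so a sequence $(cB^n\ve{v})_n$ that is eventually zero is identically zero.
Hence, for every real form $c$, this sequence either is identically zero or has finitely many zeros.

A \emph{type} is a family $\pi=(\pi_{\ve{v}})_{\ve{v} \in V}$ of monic divisors in $\bbQ[X]$ of the characteristic polynomial of $B$, such that each $\pi_{\ve{v}}$ either equals $1$ or has a positive root $\rho_{\ve{v}}$ that exceeds the modulus of all its other roots.
We write $k_{\ve{v}}$ for the multiplicity of~$\rho_{\ve{v}}$.
There are finitely many types.
Let $L_\pi$ be the space of real forms $c$ such that $cB^n\pi_{\ve{v}}(B)\ve{v}=0$ for all $\ve{v} \in V$ and all $n \leq d$, and thus for all $n$ by the Cayley--Hamilton theorem.
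For $c \in L_\pi$, the sequence $(cB^n\ve{v})_n$ satisfies the recurrence with characteristic polynomial~$\pi_{\ve{v}}$.
It is zero if $\pi_{\ve{v}}=1$. Otherwise,
\begin{equation}\label{eq:leading}
  \alpha_{\ve{v}}(c)=\lim_{n \to \infty}\frac{cB^n\ve{v}}{n^{k_{\ve{v}}-1}\rho_{\ve{v}}^n}
\end{equation}
exists and is a linear function of $c \in L_\pi$, with computable real algebraic coefficients.
Let $N_\pi$ be the mixed cone of the forms $c \in N_P \cap L_\pi$ such that
\begin{itemize}
\item $cA^r\ve{b} \geq 0$ for all $\ve{b} \in G$ and $0 \leq r<M$;
\item $\alpha_{\ve{v}}(c)>0$ for all $\ve{v} \in V$ with $\pi_{\ve{v}} \neq 1$.
\end{itemize}

\begin{lemma}\label{lem:types}
  The set $N_P$ contains a provable form if and only if there are a type $\pi$ and a real form $c \in N_\pi$ such that $cB^n\ve{v} \geq 0$ for all $\ve{v} \in V$ and $n \in \bbN$.
\end{lemma}

\begin{proof}
  Let $c \in N_P$ be provable.
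  By Lemma~\ref{lem:realization}, all $cA^n\ve{b}$ are nonnegative.
  For $\ve{v}=A^r\ve{b} \in V$, the sequence $u_n=cB^n\ve{v}$ is $\bbQ_+$-rational, since it has the form $\gamma(H^M)^nH^r\ve{u}$.
  Let $\pi_{\ve{v}}$ be its minimal polynomial, which is $1$ if the sequence is zero.
  Suppose that it is not zero.
  For any $M' \geq 1$, the $M'$-th powers of its roots are distinct, and so they are exactly the roots of $(u_{M'n})_n$.
  By the Berstel--Soittola theorem, $(u_n)$ itself therefore has a dominating root.
  This root is real, because the roots are closed under conjugation.
  As $u_n \geq 0$, both this root and the leading coefficient of the associated polynomial are positive.
  Thus $\pi$ is a type and $c \in N_\pi$.

  Conversely, let $\pi$ and $c$ be as in the statement.
  We first make $c$ rational.
  The convergence in~\eqref{eq:leading} is uniform on bounded subsets of the finite-dimensional space~$L_\pi$.
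  So there are an integer $T$ and a neighborhood of $c$ in $L_\pi$ on which all $\alpha_{\ve{v}}$ are positive and all the inequalities $cB^n\ve{v} \geq 0$ with $n>T$ hold.
  The remaining conditions on $c$ form a finite system of rational linear inequalities, strict or not.
  The rational solutions of such a system are dense among its real solutions, so we may take $c$ rational.

  For $\ve{b} \in G$, the sequence $(cA^n\ve{b})_n$ is now nonnegative and rational.
  Each of its $M$ subsequences $(cA^{Mn+r}\ve{b})_n$ is, after its first term, a sequence $(cB^n\ve{v})_n$ with $\ve{v} \in V$.
  The latter is zero, or has the dominating root $\rho_{\ve{v}}$ because $\alpha_{\ve{v}}(c) \neq 0$.
  By the Berstel--Soittola theorem and Lemma~\ref{lem:realization}, $c$ is provable.
\end{proof}

Lemma~\ref{lem:types} involves infinitely many inequalities.
We show that when they have no common solution, finitely many of them already have none.
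This does not follow from compactness alone, since $N_\pi$ is not closed: in the limit, a form may lose its dominating roots or cease to exclude~$P$.
The Skolem--Mahler--Lech theorem lets us use such a limit to repair another form.

\begin{lemma}\label{lem:finite}
  Let $N$ be a mixed cone in a finite-dimensional real vector space $E$, let $V$ be a finite set, and let $\ell_{v,n}$, for $v \in V$ and $n \in \bbN$, be linear forms on~$E$.
  Assume that, for every $v \in V$,
  \begin{itemize}
  \item[(i)] for all $c \in E$, the sequence $(\ell_{v,n}(c))_n$ is identically zero or has finitely many zeros;
  \item[(ii)] for all $c \in N$, we have $\ell_{v,n}(c) \geq 0$ for all large~$n$.
  \end{itemize}
  Assume also that for every $T$ there is $c_T \in N$ with $\ell_{v,n}(c_T) \geq 0$ for all $v$ and all $n \leq T$.
  Then there is $c \in N$ with $\ell_{v,n}(c) \geq 0$ for all $v$ and all~$n$.
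\end{lemma}

\begin{proof}
  We use induction on $|V|$; the case $V=\emptyset$ is trivial.
  Replace $E$ by its quotient by the common kernel of all the $\ell_{v,n}$, and $N$ by its image, which is a mixed cone.
  This changes neither the hypotheses nor the conclusion, so we may assume that the common kernel is~$\{0\}$.

  If some $c_T$ is zero, it is a solution.
  Otherwise, let $c^*$ be a limit point of the vectors $c_T/\|c_T\|$.
  It is nonzero, it lies in the closure of $N$, and $\ell_{v,n}(c^*) \geq 0$ for all $v$ and~$n$.
  Let $V^*$ be the set of $v$ such that $(\ell_{v,n}(c^*))_n$ is not identically zero.
  This set is nonempty, since the common kernel is trivial.
  By~(i), there is $n_0$ such that $\ell_{v,n}(c^*)>0$ for all $v \in V^*$ and $n \geq n_0$.

  Let $N'$ be the mixed cone obtained by adding to $N$ the inequalities $\ell_{v,n} \geq 0$ for $v \in V^*$ and $n<n_0$.
  It contains $c_T$ for all $T \geq n_0$, so the induction hypothesis applies to $N'$ and $V \setminus V^*$.
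  It gives $c' \in N'$ with $\ell_{v,n}(c') \geq 0$ for all $v \notin V^*$ and all~$n$.
  By~(ii), only finitely many of the numbers $\ell_{v,n}(c')$ are negative.
  For each of them we have $v \in V^*$ and $n \geq n_0$, hence $\ell_{v,n}(c^*)>0$.
  So $c=c'+\lambda c^*$ satisfies all the inequalities when $\lambda>0$ is large.
  Finally $c \in N$, because $c' \in N$ and each form that defines $N$ is nonnegative at~$c^*$.
\end{proof}

\begin{theorem}\label{th:decidable}
  Given an affine map of $\bbQ^d$, and initial and bad sets defined by Boolean combinations of rational linear inequalities, one can decide whether a suitable polyhedral inductive invariant exists, and compute one if so.
\end{theorem}

\begin{proof}
  For each bad piece $P$, run two searches in parallel.
  The first goes through all polyhedra, and stops when linear programming shows that one of them is an inductive invariant disjoint from~$P$.
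  The second goes through $T=0,1,2,\dots$, and stops when, for every type $\pi$, the finite system
  \[ c \in N_\pi, \qquad cB^n\ve{v} \geq 0 \quad (\ve{v} \in V,\ n \leq T) \]
  has no real solution.
  This test is effective, as the coefficients are real algebraic.

  If a polyhedral inductive invariant disjoint from $P$ exists, the first search stops, and by Lemma~\ref{lem:types} the second does not.
  Suppose that none exists.
  For each type, the cone $N_\pi$ and the forms $\ell_{\ve{v},n}(c)=cB^n\ve{v}$ satisfy condition~(i) of Lemma~\ref{lem:finite} by the choice of $M$, and condition~(ii) by the definition of~$N_\pi$.
  By Lemma~\ref{lem:types}, the conclusion of Lemma~\ref{lem:finite} fails.
  So the finite system has no solution for large $T$.
  As there are finitely many types, the second search stops.
\end{proof}

\begin{remark}
  The problem is also decidable over $\bbZ$ when the map has integer coefficients and the bad set is a finite union of integer points and half-spaces.
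\end{remark}

\begin{proof}
  Replace each initial piece by the convex hull of its integer points.
  Write each bad half-space as $\ve{c}\cdot\ve{x}<b$ with integer $\ve{c}$ and $b$, without changing its integer points.
  If the integer points of a polyhedron form a suitable inductive invariant over $\bbZ$, then their convex hull is a polyhedron, and it is a suitable inductive invariant for the new instance over~$\bbQ$.
  The converse is immediate.
\end{proof}

\section{Conclusion}
Consider the programs over $\bbQ$ with one control location, $n \geq 1$ affine transitions and at most $m$ linear inequalities in their guards.
By Theorems \ref{th:one_guard}, \ref{th:two_maps} and~\ref{th:decidable}, the existence of a suitable polyhedral inductive invariant is decidable for this class if and only if $n=1$ and $m=0$.
Theorem~\ref{th:one_guard} also shows that the undecidability need not be inherited from the program under analysis.
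The interplay of convex hulls with one guard produces it on a loop whose safety can be checked by running it for a constant number of steps.

The dimensions in our two reductions are fixed, but much larger than the $6$ variables of \citet{Monniaux26}, and we do not know their least possible values.
Our decision procedure comes with no complexity bound, since its termination rests on the Skolem--Mahler--Lech theorem, of which no effective version is known.
We also leave open the case of arbitrary bad sets over $\bbZ$, and that of several unguarded loops executed one after the other.

\end{document}
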